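\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\wt{\widetilde}\def\ov{\overline}
\def\gH{\mathfrak H}\def\gK{\mathfrak K}
\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cO{\mathcal O}\def\cG{\mathcal G}
\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\bF{\mathbf F}\def\bp{\mathbf p}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\ve{\varepsilon}
\def\la{\langle}\def\ra{\rangle}
\def\dom{{\rm dom}\,}\def\ran{{\rm ran}\,}\def\im{{\rm Im\,}}\def\dist{{\rm dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On removing the exit space]{On removing the exit space of self-adjoint extensions of a symmetric operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

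\begin{abstract}
Let $A$ be a symmetric operator in a Hilbert space $\gH$ and let $\wt A$ be a self-adjoint extension of $A$ in a larger space. We ask whether $\wt A$ is unitarily equivalent to an extension of $A$ in $\gH$ itself. If $A$ has infinite deficiency indices and a compactly embedded domain, this is so after an arbitrarily small Hilbert--Schmidt change of the scalar product. For the Laplacian in dimension $d\ge2$ we obtain exact unitary equivalence: every exit space extension of the minimal Laplacian in a ball of radius $R'>2R$ which is bounded below is equivalent to a self-adjoint boundary value problem in the ball of radius $R$. The factor $2$ is sharp. As a consequence we describe all self-adjoint operators, of any spectral type, which are unitarily equivalent to a realization of the Laplacian in a bounded domain.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a closed densely defined symmetric operator in a separable Hilbert space $\gH$. Recall that an exit space extension of $A$ is a self-adjoint operator $\wt A\supset A$ acting in a Hilbert space $\wt\gH\supseteq\gH$. It is called canonical if $\wt\gH=\gH$. We take $\wt\gH$ separable and do not require minimality.

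The usual way back from $\wt\gH$ to $\gH$ is the compression $P_\gH\wt A\upharpoonright\gH$. By Stenger's lemma \cite{Ste} it is a canonical extension when $\dim(\wt\gH\ominus\gH)<\infty$. A.~Dijksma and H.~Langer \cite{DL} studied it in terms of the parameter in the Krein formula for finite deficiency indices. V.I.~Mogilevskii \cite{Mog} described it for arbitrary equal indices and a class of parameters; for later work see \cite{Arl,CD}. However, the compression does not retain the spectral data of $\wt A$, and it may even coincide with $A$. This raises the following question.

\smallskip
\noindent\emph{When is $\wt A$ itself unitarily equivalent to a canonical extension of $A$?}
\smallskip

The question is closely tied to the inverse spectral problem of extension theory, which asks which operators occur as canonical extensions of $A$. The spectral function of an exit space extension is subject only to linear equations and positivity, while that of a canonical extension must also be projection-valued. The basic result on the inverse problem goes back to \cite{BNW,ABN} and has the following final form \cite{Bra}.

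\begin{theorem}\label{th1.1}
Assume that $A$ has infinite deficiency indices and a gap $J=(c-r,c+r)$, that is, $\|(A-c)f\|\ge r\|f\|$ on $\dom A$. Then for every self-adjoint operator $B$ in a separable space there is a canonical extension of $A$ whose spectral part in $J$ is unitarily equivalent to that of $B$.
\end{theorem}

Several gaps are treated in \cite{ABMN} for orthogonal sums of copies of one operator. In \cite{BK} the essential spectrum is prescribed, and \cite{Wang} characterizes the existence of extensions with compact resolvent. Eigenvalue asymptotics of general realizations of elliptic operators are studied in \cite{Mik}. These results control a part of an extension or some features of its spectrum.

In the present paper we prescribe the whole extension. Our first theorem shows that, for a wide class of operators, the exit space can always be removed up to similarity.

\begin{theorem}\label{th1.2}
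Assume that $n_\pm(A)=\infty$ and that $\dom A$ with the graph norm is compactly embedded in $\gH$. Then for every exit space extension $\wt A$ and every $\ve>0$ there is a bounded bijection $T:\gH\to\wt\gH$ such that
\[
A\subset T^{-1}\wt AT,\qquad \|T^*T-I\|_{HS}\le\ve .
\]
\end{theorem}

Thus $T^{-1}\wt AT$ is a canonical extension, unitarily equivalent to $\wt A$, with respect to the scalar product $(T^*T\cdot,\cdot)$.

Now let $d\ge2$. For an open set $\Omega\subset\bR^d$ let $A_\Omega$ be the minimal Laplacian, i.e., the closure of $-\Delta\upharpoonright C_0^\infty(\Omega)$ in $L^2(\Omega)$. For a ball of radius $R$ we write $A_R$. The canonical extensions of $A_\Omega$ are the self-adjoint boundary value problems for $-\Delta$ in $\Omega$, with boundary conditions that are in general nonlocal. Theorem \ref{th1.2} applies to $A_\Omega$ for every bounded $\Omega$. Our main result shows that $T$ cannot always be taken unitary, and determines how much extra room makes this possible.

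\begin{theorem}\label{th1.3}
Let $d\ge2$ and $R,R'>0$.

{\rm (i)} Let $R'>2R$, let $\wt A$ be an exit space extension of $A_{R'}$ which is bounded below, and let $B_*$ be any self-adjoint operator in a separable (possibly zero) space. Then $\wt A\oplus B_*$ is unitarily equivalent to a canonical extension of $A_R$.

{\rm (ii)} Let $R'<2R$. Then $A_{R'}$ has a positive exit space extension whose spectrum does not contain the spectrum of any canonical extension of $A_R$.
\end{theorem}

For example, the Dirichlet Laplacian in any domain of inradius greater than $2R$ is unitarily equivalent to a boundary value problem in the ball of radius $R$. Theorem \ref{th1.3} also solves the inverse problem for the Laplacian when the domain is allowed to vary. Here $E_B$ is the spectral measure of $B$.

\begin{theorem}\label{th1.4}
Let $d\ge2$ and let $B$ be a self-adjoint operator in a separable space. The following statements are equivalent:

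{\rm (i)} $B$ is unitarily equivalent to a canonical extension of $A_\Omega$ for some bounded open $\Omega\ne\emptyset$;

{\rm (ii)} $B$ is unitarily equivalent to an exit space extension of $A_\Omega$ for some open $\Omega\ne\emptyset$;

{\rm (iii)} $B$ is unitarily equivalent to a canonical extension of $A_R$ for all small $R>0$;

{\rm (iv)} there are $c,h,t_0>0$ such that
\begin{equation}\label{W}
\operatorname{rank}E_B\big([t^2,(t+h)^2)\big)\ge c\,t^{d-1},\qquad t\ge t_0 .
\end{equation}
\end{theorem}

So a local Weyl lower bound is the only restriction on the spectrum, its type and its multiplicity. In particular, a closed set $\Lambda\subset\bR$ is the spectrum of a self-adjoint boundary value problem for $-\Delta$ in some bounded domain if and only if $\dist(\lambda,\Lambda)=O(\sqrt\lambda)$ as $\lambda\to+\infty$.

The proofs of Theorems \ref{th1.2} and \ref{th1.3}, (i) use the same mechanism. A defect vector of very high order almost solves $A^*f=\lambda f$ for all $\lambda$ in a given bounded set. The embedding of $\gH$ can therefore be tilted along this vector towards any vector of the exit space, and infinitely many such steps exhaust the exit space. The accumulation of small errors in Theorem \ref{th1.2} is modelled on the Weyl--von Neumann theorem \cite{Kato}. In Theorem \ref{th1.3} we use the extra room to make each step exactly isometric.

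\section{Preliminaries}
\subsection{Notations}
We write $\la z\ra=1+|z|$ and $F^\#(z)=\ov{F(\bar z)}$, and call an entire function $F$ real if $F=F^\#$. ``Type'' means exponential type.

Let $B=B^*$ act in $\gK$. A bounded operator $T:\gH\to\gK$ is called an intertwiner if $TA\subset BT$. Strong limits of intertwiners are intertwiners. Clearly, $B$ is unitarily equivalent to an exit space (resp. canonical) extension of $A$ if and only if there is an isometric (resp. unitary) intertwiner.

When dealing with the Laplacian we realize $B$ as multiplication by a real function $b$ in a $\sigma$-finite space $L^2(X,m)$, and we put
\[
k=\sqrt b\in[0,\infty)\cup i(0,\infty),\qquad X_N=\{b\ge-N\}.
\]
For an even entire function $F$ one has $\ov{F(k)}=F^\#(k)$.

We use the following classical facts \cite{Boas}. If $q$ is entire of type $\le s$ and bounded on $\bR$, then $|q(z)|\le e^{s|\im z|}\sup_\bR|q|$. Moreover, $\|q'\|_{L^p(\bR)}\le s\|q\|_{L^p(\bR)}$ for $p=1,\infty$ (Bernstein's inequality). In particular, $\sup_\bR|q|\le\frac s2\|q\|_{L^1(\bR)}$.

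\subsection{A model of the minimal Laplacian}
For an integer $n\ge1$ let $\cH_n(s)$ be the Hilbert space of even entire functions $F$ of type $\le s$ with
\[
\|F\|_n^2=\int_0^\infty|F(t)|^2t^n\,dt<\infty .
\]
Applying the above facts to $z^nF^2$ one gets
\begin{equation}\label{pt}
|z|^n|F(z)|^2\le2s\,e^{2s|\im z|}\|F\|_n^2 .
\end{equation}
By the maximum principle, point evaluations on $\cH_n(s)$ are locally uniformly bounded. We denote by $\cP_n$ the linear span of the products $FG$ with $F,G\in\cH_n(1)$. For $p\in\cP_n$ we always write $q(t)=t^np(t)$. This function is integrable and of type $\le2$.

Let $\{P_\a\}$ be homogeneous harmonic polynomials on $\bR^d$, of degrees $\ell_\a$, forming an orthonormal basis on the unit sphere. Put
\[
n_\a=2\ell_\a+d-1=2\nu_\a+1 .
\]
At most $j^{d-1}$ indices $\a$ satisfy $n_\a\le j$. By the Paley--Wiener theorem, the expansion $\hat f(\xi)=\sum_\a F_\a(|\xi|)P_\a(\xi)$ identifies $L^2$ of the ball $|x|<s$ with
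\[
\gH(s)=\bigoplus_\a\cH_{n_\a}(s).
\]
The domain of $A_s$ consists of the functions in $H^2(\bR^d)$ supported in the closed ball. Hence $A_s$ becomes multiplication by $t^2$ on its maximal domain in $\gH(s)$.

The first part of the next lemma is an instance of Krein's method of directing functionals.

\begin{lemma}\label{lem2.1}
An isometry $U:\gH(s)\to L^2(X)$ intertwines $A_s$ with $B$ if and only if there are measurable functions $u_\a$ (the symbols of $U$) such that
\[
U\bF=\sum_\a F_\a(k)u_\a,\qquad \bF=(F_\a)\in\gH(s).
\]
Assume this, and let $g$ be an even entire function of type $\le\tau$ which is integrable on $\bR$. If $s'+\tau/2\le s$, $F\in\cH_{n_\a}(s')$ and $G\in\cH_{n_\b}(s')$, then
\begin{equation}\label{cub}
\int_X(gFG^\#)(k)\,u_\a\bar u_\b\,dm=\delta_{\a\b}\int_0^\infty gFG^\#\,t^{n_\a}dt .
\end{equation}
\end{lemma}
\begin{proof}
An isometry of the stated form is clearly an intertwiner. Conversely, let $U$ be an intertwiner and let $F,G\in\cH_{n_\a}(s)$. The function
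\[
R_z(t)=\frac{G(z)F(t)-F(z)G(t)}{t^2-z^2}
\]
belongs to $\dom A_s$, and its norm is locally bounded in $z$. If $z^2$ lies in an interval $\Delta$, then
\[
\big\|1_\Delta(b)\big(G(z)UF-F(z)UG\big)\big\|\le|\Delta|\,\|R_z\|_{n_\a}.
\]
Divide a bounded interval into $j$ equal parts, add the squares of these inequalities and let $j\to\infty$. This gives $G(k)UF=F(k)UG$ a.e. The functions of $\cH_{n_\a}(s)$ have no common zero, so $u_\a=UG/G(k)$ is defined consistently by a countable family of functions $G$.

Next, $g(t)=\int_0^\tau\cos(at)\,\vartheta(a)\,da$ with $\vartheta$ continuous. Since $\cos(at)=2\cos^2(at/2)-1$ and $\cos(a\,\cdot/2)F\in\cH_{n_\a}(s)$, and similarly for $G$, the equality \eqref{cub} follows from the isometry of $U$ and Fubini's theorem.
\end{proof}

\subsection{Estimates for large $n$}
Let $n=2\nu+1\ge5$; the dependence on $n$ of the objects below is suppressed. In the domain $D=\bC\setminus\{t\in\bR:|t|\ge\nu\}$ put
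\[
\zeta(z)=\sqrt{\nu^2-z^2}\quad({\rm Re}\,\zeta>0),\qquad
O(z)=e^{\zeta-\nu}\Big(\frac{2\nu}{\nu+\zeta}\Big)^{\nu}.
\]
This is the normalized exponential factor in Debye's asymptotics of $z^{-\nu}J_\nu(z)$ \cite{Wat}. The function $\omega=|O|$ extends continuously to $\bC$. We also put
\[
\g=\nu^{-2}\Big(\frac e{2\nu}\Big)^{2\nu},\qquad
\rho(z)=\omega(z)\Big(1+\frac{|z|}{\sqrt\nu}\Big),\qquad
w(t)=\Big(1+\frac{|t|}\nu\Big)^{-3}.
\]
One has $O(0)=1$ and $O'/O=-z/(\nu+\zeta)$. Hence $\omega\to1$ and $\rho\to1$ locally uniformly in $\bC$ as $n\to\infty$. For fixed $n$ one has $\omega(z)\asymp|z|^{-\nu}e^{|\im z|}$ as $z\to\infty$. Moreover,
\[
-t\omega'(t)/\omega(t)=\nu-\sqrt{(\nu^2-t^2)_+},\qquad t>0 .
\]
Therefore $-\log\omega$ is a nonnegative increasing convex function of $\log t$, and
\begin{equation}\label{om}
\omega(t)\le e^{-t^2/4\nu}\quad(0\le t\le\nu),\qquad
\g\,\omega(t)^2\le\nu^{-2}t^{-2\nu}\quad(t>0).
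\end{equation}
The second inequality is an equality for $t\ge\nu$. Finally, let
\[
\|p\|_*=\int_0^\infty|q|\,w\,dt,\qquad p\in\cP_n,
\]
so that $\|FG\|_*\le\|F\|_n\|G\|_n$.

\begin{lemma}\label{lem2.2}
There is an absolute constant $C$ such that for all $p\in\cP_n$
\begin{gather}
\sum_{j\ge0}\max_{[j,j+1]}|q|w\le C\|p\|_*,\label{e1}\\
|p(z)|\le C\g\,\omega(z)^2\|p\|_*,\qquad|z|\le0.8\nu,\label{e2}\\
|p(z)|\le C\g\,\rho(z)^2\|p\|_*,\qquad z\ge0\ \text{ or }\ |z|\le0.8\nu.\label{e3}
\end{gather}
\end{lemma}
\begin{proof}
One has $q=q*\psi$ with a fixed Schwartz function $\psi$, and $w(t)\le\la t-x\ra^3w(x)$. This gives \eqref{e1}.

The function $f=p\,O^{-2}\big(\nu/(\nu+\zeta)\big)^3$ is holomorphic in $D$ and continuous up to both sides of the cuts. It is bounded by a multiple of $|z|^{-4}$ at infinity. On the cuts $|\nu+\zeta|=|t|$, so by \eqref{om}
\[
|f(t)|=\nu^2\g\,|q(t)|\,|t|^{-1}(\nu/|t|)^3\le8\nu\g\,|q(t)|w(t).
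\]
Cauchy's formula yields $|f(z)|\le C\nu\g\|p\|_*/\dist(z,\bC\setminus D)$. Since $|\nu+\zeta|\le3\nu$ for $|z|\le\nu$, we obtain \eqref{e2}. We also obtain \eqref{e3} for $0.8\nu\le t\le\nu-1$, because there $\rho^2\ge\nu\omega^2/2$.

For $t\ge\nu-1$ the inequality \eqref{e1} gives $|p(t)|\le Ct^{-n}(t/\nu)^3\|p\|_*$. By the case of equality in \eqref{om}, $t^{-n}(t/\nu)^3\le C\g\rho(t)^2$ for these $t$.
\end{proof}

We shall need the function $G_n(t)=\sqrt{2\nu+2}\;t^{-\nu-1}J_{\nu+1}(t)$. It is a unit vector in $\cH_n(1)$, since $\int_0^\infty J_\mu(t)^2t^{-1}dt=1/(2\mu)$ \cite{Wat}. The power series of $J_{\nu+1}$ and Stirling's formula give
\begin{equation}\label{Gn}
\lim_{n\to\infty}\g^{-1/2}G_n(z)=(4\pi)^{-1/2},\qquad z\in\bC .
\end{equation}

\section{Removal of the exit space}
\subsection{Operators with a compactly embedded domain}
Let $A$ satisfy the assumptions of Theorem \ref{th1.2}. After a real shift we may assume that $\ker A=\{0\}$. Then $\ran A$ is closed, the operator $L=A^{-1}P_{\ran A}$ is compact, and $\dim\ker A^*=\infty$.

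\begin{lemma}\label{lem3.1}
Let $B=B^*$ act in $\gK$, let $y\in\gK$ and let $\delta>0$. Then there are a unit vector $h\in\gH$, orthogonal to any prescribed finite set, and an intertwiner $S$ such that $\|S-(\cdot,h)y\|_{HS}<\delta$.
\end{lemma}
\begin{proof}
We may assume that $y\in E_B([-N,N])\gK$ for some $N>0$. Since $L^*$ is compact, it has a Riesz spectral subspace $\mathfrak M$ of finite codimension on which $\|L^{*j}\|\le C(2N)^{-j}$ for all $j$. Take an orthonormal sequence $h_i\in\mathfrak M\cap\ker A^*$ orthogonal to the prescribed set, and put
\[
S_i=\sum_{j\ge0}(\cdot,L^{*j}h_i)B^jy .
\]
For $f\in\dom A$ one has $(Af,h_i)=0$ and $LAf=f$. Hence $S_iAf=BS_if$. The terms with $j\ge1$ have total Hilbert--Schmidt norm at most $2CN\|y\|\,\|L^*h_i\|$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}]
Let $\ve\le1/2$, $c_i^2=\ve/(4i)$ and $\ve_i=2^{-i}\ve/10$. Let $(f_i)$ be dense in $\gH$. Let $(z_i)$ run through a countable dense subset of $\wt\gH$ so that each value is taken on an infinite arithmetic progression of indices. We construct intertwiners $T_i$ with $\|T_i^*T_i-I\|_{HS}<\ve$, starting with the embedding $T_0$.

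Suppose that $T_{i-1}$ is given; its range is closed. Write $z_i=T_{i-1}x_i+d_iy_i$, where $y_i\perp\ran T_{i-1}$, $d_i\ge0$ and $\|y_i\|=1$. (If $d_i=0$, put $y_i=0$.) By Lemma \ref{lem3.1} there is an intertwiner
\[
T_i=T_{i-1}+c_i(\cdot,h_i)y_i+R_i,\qquad\|R_i\|_{HS}\le\ve_i,
\]
where the unit vector $h_i$ is orthogonal to $h_j$ $(j<i)$ and to $x_j,f_j$ $(j\le i)$. Then $T_i^*T_i-T_{i-1}^*T_{i-1}$ differs from $c_i^2\|y_i\|^2(\cdot,h_i)h_i$ by at most $4\ve_i$ in the Hilbert--Schmidt norm. As the $h_i$ are orthonormal,
\[
\|T_i^*T_i-I\|_{HS}\le\Big(\sum_j c_j^4\Big)^{1/2}+4\sum_j\ve_j<\ve .
\]
The sequence $T_if_j$ converges for each $j$. Hence $T_i$ converges strongly to an intertwiner $T$ with $\|T^*T-I\|_{HS}\le\ve$.

It remains to show that $\ran T$ is dense. Put $x_i'=x_i+th_i$ with $t=c_id_i/(c_i^2+3/2)$. Then $\|x_i'\|\le3\|z_i\|$ and
\[
\|z_i-(T_i-R_i)x_i'\|^2\le(d_i-tc_i)^2+\tfrac32t^2\le(1-c_i^2/2)\,d_i^2 .
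\]
All later vectors $h_j$ are orthogonal to $x_i'$. Therefore
\begin{equation}\label{rec}
\|z_i-T_jx_i'\|\le(1-c_i^2/4)\,d_i+3\|z_i\|(\ve_i+\dots+\ve_j),\qquad j\ge i .
\end{equation}
Consider a progression on which $z_i=z$. If $i<i'$ are consecutive terms of it, then $d_{i'}$ is at most the right-hand side of \eqref{rec} with $j=i'-1$. Since $\sum c_i^2=\infty$ along the progression, $d_i\to0$ along it. Letting $j\to\infty$ in \eqref{rec} we get $z\in\ov{\ran T}$.
\end{proof}

\begin{remark}
The adjoint of $T^{-1}\wt AT$ is a restriction of $A^*$ similar to $\wt A$. If $\wt A$ has an orthonormal basis of eigenvectors $e_j$ with eigenvalues $\lambda_j$, then the defect vectors $T^*e_j\in\ker(A^*-\lambda_j)$ form a Riesz basis of $\gH$ which is quadratically close to an orthonormal one.
\end{remark}

\subsection{The Laplacian in a ball}
Here we prove Theorem \ref{th1.3}, (i). By scaling we may assume that $R=1$ and $R'=\sigma>2$. Let $B=\wt A\oplus B_*$, and let $U:\gH(\sigma)\to L^2(X)$ be the isometric intertwiner given by the inclusion $A_\sigma\subset\wt A$. Its symbols $u_\a$ vanish outside $X_{N_0}$ for some $N_0\ge0$.

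Put $\tau=2\sigma-2>2$ and fix two real even entire functions whose restrictions to $\bR$ are Schwartz functions:
\begin{itemize}
\item $\psi$ is of type $\le\tau$, and $q*\psi=q$ for all integrable $q$ of type $\le2$;
\item $\phi$ is of type $\le\sigma-2$, $\phi\ge0$ on $\bR$, $\phi(0)=1$ and $\phi\ge1/2$ on $[-1,1]$.
\end{itemize}
Let $\phi_x(t)=\phi(t-x)+\phi(t+x)$. In this subsection $C$ denotes constants depending only on $\sigma$. The words ``for large $n$'' refer to a bound which may depend on all data fixed beforehand.

\begin{lemma}\label{lem3.3}
For large $n=n_\a$ one has
\begin{gather}
\int_{x\le k\le x+1}k^{-n}|u_\a|^2dm\le C,\qquad x\ge0.8\nu,\label{hi}\\
\g\int_{|k|\le0.8\nu}\omega(k)^2|u_\a|^2dm\le C\,(0.95)^{2\nu}.\label{lo}
\end{gather}
\end{lemma}
\begin{proof}
Let $l=\lceil n/2\rceil\le\nu+1$ and
\[
F(t)=\big(t^{-1}\sin(\pi t/2x)\big)^l\phi_x(t).
\]
Since $\pi/1.6<2$, the type of $F$ is at most $\sigma$ for large $n$. As $2l-n\in\{0,1\}$, one has $\|F\|_n^2\le Cx^{n-2l}$. On $[x,x+1]$ one has $F(t)\ge t^{-l}/C$. Now \eqref{hi} follows from $\int|F(k)u_\a|^2dm=\|F\|_n^2$.

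Next let $l'=l+1\in[\nu,\nu+2]$ and
\[
F(t)=\Big(\frac{\sin(2t/l')}{2t/l'}\Big)^{l'}\in\cH_n(2).
\]
Then $\|F\|_n^2\le2(l'/2)^{n+1}$, whence $\g\|F\|_n^2\le C(e/4)^{2\nu}$. The function $e^{-a^2/4}\,2a/\sin2a$ increases on $[0,0.8]$ and is less than $1.37$ at $a=0.8$. Hence by \eqref{om} $\omega\le C(1.37)^\nu F$ on $[0,0.8\nu]$. On $i[0,\sqrt{N_0}]$ one has $F\ge1$ and, for large $n$, $\omega\le2$. Since $1.37\,e/4<0.95$, we get \eqref{lo}.
\end{proof}

\begin{definition}
A family of functions $v_\b=u_\b+r_\b$ is called admissible if:

(a) the set $\cO=\{\b:r_\b\ne0\}$ is finite, and all $v_\b$ vanish outside some $X_N$;

(b) $\la k\ra^{1-\nu_\b}r_\b\in L^2(X)$ for all $\b$;

(c) the formula $V\bF=\sum_\b F_\b(k)v_\b$ defines an isometry $V:\gH(1)\to L^2(X)$.
\end{definition}

The family $(u_\b)$ is admissible. Fix an admissible family and a number $N\ge N_0$ as in (a). Given $n$, consider the finitely supported families $\bp=(p_\b)$ in which $p_\b$ is a finite sum of products $FG$ with $F\in\cH_{n_\b}(1)$ and $G\in\cH_n(1)$. Put
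\[
S_n\bp=\rho(k)^{-1}\sum_\b p_\b(k)v_\b,\qquad
M_n(\bp)=\sum_{\b\in\cO}\big\|\la k\ra\rho(k)^{-1}p_\b(k)r_\b\big\|.
\]
For large $n$ the functions $G(k)/\rho(k)$ are bounded on $X_N$ by \eqref{e3}. Hence $S_n\bp\in L^2(X_N)$, and $M_n(\bp)<\infty$ by \eqref{pt} and (b).

The next lemma is the main point of the proof. The functions $p_\b$ have type $2$, but only type $1$ survives in the limit.

\begin{lemma}\label{lem3.5}
{\rm (i)} There is a constant $K$ such that $M_n(\bp)\le K\|S_n\bp\|$ for all $\bp$ and all large $n$.

{\rm (ii)} If $n\to\infty$ along a sequence and $S_n\bp^n$ converges weakly, then the limit belongs to $\ran V$.
\end{lemma}
\begin{proof}
Let $n\to\infty$ along a sequence, and assume that
\begin{equation}\label{norm}
\|S_n\bp^n\|+M_n(\bp^n)\le1 .
\end{equation}
Then $z_n=\rho(k)^{-1}\sum_\b p^n_\b(k)u_\b$ satisfies $\|z_n\|\le1$. Below, $C'$ denotes constants which may depend on $\b$ and $N$, but not on $n$.

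\emph{Step 1.} We show that
\begin{equation}\label{real}
|p^n_\b(x)|\le C'\rho(x)\la x\ra^{-\nu_\b},\qquad x\in\bR .
\end{equation}
Let $x\ge x_0=1+\sqrt N$. Put $\kappa=-x\omega'(x)/\omega(x)$ and choose an integer $j$ with $\kappa\le2j<\kappa+2$. By convexity $(t/x)^\kappa\le\omega(x)/\omega(t)$, so that
\[
(t/x)^{2j}\le\frac{\omega(x)}{\omega(t)}\max(1,t/x)^2,\qquad t\ge0 .
\]
Hence the function $\chi(t)=(t/x)^{2j}\phi_x(t)$ satisfies
\[
|\chi(k)|\le C'\rho(x)/\rho(k)\quad\text{on }X_N .
\]
For real $k$ this follows from the rapid decay of $\phi$. For imaginary $k$ one uses $|k/x|^{2j}\le(x_0/x)^{2j}\le\omega(x)/\omega(x_0)$.

The functions $\chi p^n_\b$ decay rapidly and have type $\le\sigma$. Since $U$ is an isometry on $\gH(\sigma)$,
\[
\|\chi p^n_\b\|_{n_\b}\le\|\chi(k)\rho(k)z_n\|\le C'\rho(x).
\]
As $\chi(x)\ge1$, the estimate \eqref{pt} gives \eqref{real} for $x\ge x_0$. The same argument with $\phi$ in place of $\chi$ gives $\|\phi p^n_\b\|_{n_\b}\le C'$. So $\phi p_\b^n$, and by the maximum principle also $p^n_\b$, is bounded on compact sets uniformly in $n$. This proves \eqref{real}.

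\emph{Step 2.} By \eqref{pt}, each $G\in\cH_n(1)$ is bounded by a multiple of $\omega$ in $\bC$. Therefore the function
\[
\frac{p^n_\b(z)\,e^{iz}}{(z+i)\,O(z)}
\]
is bounded in the upper half-plane. By \eqref{real} its boundary values are at most $C'$. The Phragm\'en--Lindel\"of principle and evenness give
\[
|p^n_\b(z)|\le C'\la z\ra\,\omega(z)\,e^{|\im z|},\qquad z\in\bC .
\]
Recall that $\omega\to1$ locally uniformly. Passing to a subsequence, we may assume that $z_n\to z_\infty$ weakly and that, for every $\b$, $p^n_\b$ converges locally uniformly to an even entire function $F_\b$ of type $\le1$. By \eqref{real}, (b) and dominated convergence,
\begin{equation}\label{dom}
\la k\ra\rho(k)^{-1}p^n_\b(k)r_\b\to\la k\ra F_\b(k)r_\b\quad\text{in }L^2(X),\qquad\b\in\cO .
\end{equation}

\emph{Step 3.} Let $\phi^\ve(t)=\phi(\ve t)$ with $0<\ve\le1$. For fixed $\ve$ the functions $\phi^\ve(k)\rho(k)$ are uniformly bounded on $X_N$ and converge pointwise to $\phi^\ve(k)$. Hence
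\[
U(\phi^\ve\bp^n)=\phi^\ve(k)\rho(k)z_n\to\phi^\ve(k)z_\infty\quad\text{weakly}.
\]
As $U$ is an isometry, it follows that $\phi^\ve\bF\in\gH(\sigma)$ and $U(\phi^\ve\bF)=\phi^\ve(k)z_\infty$, where $\bF=(F_\b)$. Let $\ve\to0$. By Fatou's lemma $\bF\in\gH(1)$, and then $U\bF=z_\infty$. Together with \eqref{dom} this shows that along the subsequence
\begin{equation}\label{lim}
S_n\bp^n\to V\bF\ \text{ weakly},\qquad M_n(\bp^n)\to\sum_{\b\in\cO}\|\la k\ra F_\b(k)r_\b\|.
\end{equation}

If (i) were false, there would be a sequence with $M_n(\bp^n)=1/2$ and $\|S_n\bp^n\|\to0$. Then $V\bF=0$, so $\bF=0$, and this contradicts \eqref{lim}. Statement (ii) follows from \eqref{lim}, because by (i) a bounded sequence $S_n\bp^n$ satisfies \eqref{norm} after multiplication by a constant.
\end{proof}

\begin{proposition}\label{pr3.6}
There is $\theta\in(0,1)$, depending only on $\sigma$, with the following property. Let $(v_\b)$ be admissible, and let $y\in L^2(X_N)$ for some $N$ and $y\perp\ran V$. Then for every $\a\notin\cO$ with $n=n_\a$ large, one can replace $v_\a=u_\a$ by a function $v_\a'$ so that the family remains admissible and
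\[
|(G_n(k)v_\a',y)|\ge\theta\|y\| .
\]
\end{proposition}
\begin{proof}
We may assume that $\|y\|=1$ and that $N\ge N_0$ is also suitable for (a). Let $y_n$ be the projection of $y$ onto $L^2(X_N)\ominus\ov{\ran S_n}$. By Lemma \ref{lem3.5}, (ii) one has $y_n\to y$.

\emph{Step 1: orthogonality.} Let $\cG$ be the real Banach space of real even entire functions $g$ of type $\le\tau$ with $\|g\|=\sup_\bR|g|/w<\infty$. By Lemma \ref{lem3.3} and \eqref{om},
\[
\g\,\big\|\la k\ra^{-1}\rho(k)g(k)u_\a\big\|^2\le C\|g\|^2\Big(e^{2\tau\sqrt{N_0}}(0.95)^{2\nu}+\nu^{-3}\sum_{j\ge1}j\,w(j)^2\Big).
\]
The expression in brackets tends to $0$ as $n\to\infty$. Hence by Lemma \ref{lem3.5}, (i), for large $n$ there is a unique $h_g\in\ov{\ran S_n}$ such that
\[
(h_g,S_n\bp)=-\sqrt\g\sum_{\b\in\cO}\big(g(k)u_\a,\;p_\b(k)r_\b\big)\quad\text{for all }\bp,
\]
and $\|h_g\|\le\|g\|$. The vector $h_g$ depends linearly on $g$. For a small $\eta>0$, to be chosen below, put
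\begin{equation}\label{r}
r(g)=g(k)u_\a+\frac{\eta y_n+h_g}{\sqrt\g\,\rho(k)} .
\end{equation}
Let $F\in\cH_n(1)$ and $G\in\cH_{n_\b}(1)$, where $\b$ is arbitrary. The definitions of $y_n$ and $h_g$, together with \eqref{cub} for $s=\sigma$ and $s'=1$, give
\begin{equation}\label{orth}
\big(F(k)r(g),\,G(k)v_\b\big)=\delta_{\a\b}\int_0^\infty gFG^\#t^n\,dt .
\end{equation}
Thus, for every $g$, the functions $F(k)(u_\a+r(g))$ are orthogonal to all $G(k)v_\b$ with $\b\ne\a$.

\emph{Step 2: the equation for the norm.} Let $\cP^*$ be the dual of the space of real $p\in\cP_n$ with the norm $\|\cdot\|_*$. Define maps $J,Q:\cG\to\cP^*$ by
\[
(Jg)(p)=2\int_0^\infty gq\,dt,\qquad Q(g)(p)=\int_Xp(k)\,|r(g)|^2dm .
\]
By \eqref{orth} with $\b=\a$, the map $F\mapsto F(k)(u_\a+r(g))$ is an isometry on $\cH_n(1)$ if
\begin{equation}\label{eq}
Jg+Q(g)=0 .
\end{equation}
For large $n$ and all $g\in\cG$, $h\in L^2(X_N)$, $p\in\cP_n$ one has
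\begin{equation}\label{bil}
\int_X|p(k)|\,\Big|g(k)u_\a+\frac h{\sqrt\g\,\rho(k)}\Big|^2dm\le C\big(\|g\|+\|h\|\big)^2\|p\|_* .
\end{equation}
Indeed, the term with $h$ is estimated by \eqref{e3}. The term with $g$ is estimated by \eqref{e2} and \eqref{lo} for $|k|\le0.8\nu$, and by \eqref{e1} and \eqref{hi} for $k\ge0.8\nu$. It follows that
\begin{equation}\label{Q}
\begin{gathered}
\|Q(0)\|\le C\eta^2,\\
\|Q(g)-Q(g')\|\le C\big(\eta+\|g\|+\|g'\|\big)\|g-g'\|.
\end{gathered}
\end{equation}

\emph{Step 3: $J$ is surjective with a uniform bound.} Let $\Phi\in\cP^*$ and $\|\Phi\|=1$. By the Hahn--Banach theorem, $\Phi(p)=\int_0^\infty qf\,dt$ with a real function $f$ such that $|f|\le w$. The function
\[
g(t)=\frac12\int_0^\infty\big(\psi(t-x)+\psi(t+x)\big)f(x)\,dx
\]
belongs to $\cG$, and $\|g\|\le C$. Since $q*\psi=q$ and $q(-t)=(-1)^nq(t)$,
\[
(Jg-\Phi)(p)=\big(1-(-1)^n\big)\int_0^\infty\!\!\int_0^\infty q(t)\psi(t+x)f(x)\,dx\,dt .
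\]
The modulus of this expression is at most $C\int_0^\infty|q|\la t\ra^{-4}dt$. The integral over $t\ge\nu/2$ is at most $2\nu^{-1}\|p\|_*$. By \eqref{e2}, the integral over $t\le\nu/2$ is at most $C\g(\nu/2)^{n+1}\|p\|_*\le C(e/4)^{2\nu}\|p\|_*$. So $\|Jg-\Phi\|\le1/2$ for large $n$. By iteration, every $\Phi\in\cP^*$ equals $Jg$ for some $g$ with $\|g\|\le C\|\Phi\|$.

\emph{Step 4.} We solve \eqref{eq} by the iteration of Graves \cite{Gra}. Let $g_0=0$, and choose $g_{i+1}$ so that
\[
J(g_{i+1}-g_i)=-Jg_i-Q(g_i),\qquad\|g_{i+1}-g_i\|\le C\|Jg_i+Q(g_i)\| .
\]
Then $Jg_{i+1}+Q(g_{i+1})=Q(g_{i+1})-Q(g_i)$. By \eqref{Q}, if $\eta$ is small in terms of $\sigma$, the $g_i$ converge to a solution $g$ of \eqref{eq} with $\|g\|\le C\eta^2$.

Put $v_\a'=u_\a+r(g)$. Conditions (a) and (c) hold by construction. Condition (b) holds because $\la k\ra^{1-\nu}/\rho(k)$ is bounded on $X_N$ and, by Lemma \ref{lem3.3}, $\la k\ra^{1-\nu}g(k)u_\a\in L^2(X)$.

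Finally, $G_n(k)u_\a\in\ran V$ is orthogonal to $y$. By \eqref{r}, and by \eqref{bil} with $p=G_n^2$,
\[
\Big|(G_n(k)v_\a',y)-\eta\Big(\frac{G_n(k)}{\sqrt\g\,\rho(k)}\,y_n,\;y\Big)\Big|\le C\eta^2 .
\]
By \eqref{e3}, \eqref{Gn} and dominated convergence, the scalar product multiplied by $\eta$ here tends to $(4\pi)^{-1/2}>1/4$. So we may take $\theta=\eta/5$, with $\eta$ small in terms of $\sigma$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.3}, {\rm (i)}]
Let $(v_\b)$ be admissible and let $z\in\bigcup_NL^2(X_N)$. Write $z=V\bF+y$ with $y\perp\ran V$; then $y$ also lies in some $L^2(X_N)$. The isometry $V'$ obtained from Proposition \ref{pr3.6} satisfies
\[
\dist(z,\ran V')\le\|F_\a\|_{n_\a}+(1-\theta^2)^{1/2}\|y\| .
\]
Since $\|F_\a\|_{n_\a}\to0$ as $n_\a\to\infty$, we can reduce the distance from $z$ to the range by the factor $1-\theta^2/4$. Moreover, $\a$ can be chosen outside any given finite set of indices.

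After finitely many such steps the distance is less than a given $\ve>0$. Then $z$ is within $\ve$ of the closed span of the subspaces $\{F(k)v_\b:F\in\cH_{n_\b}(1)\}$ for finitely many $\b$. We freeze these indices, that is, we never change them again.

Start with $(u_\b)$ and carry this out successively for all pairs $(z,1/j)$, where $j=1,2,\dots$ and $z$ runs through a countable subset of $\bigcup_NL^2(X_N)$ which is dense in $L^2(X)$. Each symbol is changed at most once, so the limit family is well defined and satisfies (c). The corresponding isometry has dense range and hence is unitary. By Lemma \ref{lem2.1} it intertwines $A_1$ with $B$.
\end{proof}

\subsection{Sharpness of the factor $2$}
The example below rests on the quadrature formula at the zeros of a Bessel function (cf. \cite{FO}).

\begin{proof}[Proof of Theorem \ref{th1.3}, {\rm (ii)}]
An exit space extension for a ball is also one for every smaller ball. So we may assume that $R=1$ and $1<R'=\sigma<2$. Let $\mu=d/2-1$, let $t_1<t_2<\dots$ be the positive zeros of $J_\mu(\sigma t)$, and let $\Lambda=\{t_j^2:j\ge1\}$.

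Parseval's equality for the radial Dirichlet eigenfunctions in the ball of radius $\sigma$ reads
\[
\int_0^\infty F\bar G\,t^{d-1}dt=\sum_jc_jF(t_j)\ov{G(t_j)},\qquad F,G\in\cH_{d-1}(\sigma),
\]
with some $c_j>0$. Let $F\in\cH_{n_\a}(\sigma)$ decay rapidly; such functions are dense. Apply this equality to $t^{2\ell_\a}F$ and $F$ to get $\|F\|_{n_\a}^2=\sum_jc_jt_j^{2\ell_\a}|F(t_j)|^2$. By Lemma \ref{lem2.1} we obtain an isometric intertwiner $U$ of $A_\sigma$ with the operator $\wt A=\bigoplus_\a{\rm diag}(t_j^2)$, whose spectrum is $\Lambda$.

Now let $B$ be any self-adjoint operator with spectrum in $\Lambda$, and let $V$ be an isometric intertwiner of $A_1$ with $B$, with symbols $v_\a$. Fix $j$ and put
\[
g(t)=\frac{t^{-\mu}J_\mu(\sigma t)}{t^2-t_j^2}.
\]
This function is even, integrable and of type $\sigma$. It vanishes at $t_i$ exactly for $i\ne j$. Choose a real even rapidly decaying $F$ of type $\le1-\sigma/2$ with $F(t_j)\ne0$. By \eqref{cub},
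\[
g(t_j)F(t_j)^2\int_{k=t_j}v_\a\bar v_\b\,dm=\delta_{\a\b}\int_0^\infty gF^2t^{n_\a}dt .
\]
Hence the operators $V^*E_B(\{t_j^2\})V$ do not depend on $B$ and $V$.

Suppose that one such $V$ is unitary. Then these operators are projections. This applies in particular to $U\upharpoonright\gH(1)$, so the subspace $U\gH(1)$ reduces $\wt A$. It is therefore invariant under multiplication by $\cos(ak)$ with $a=\sigma-1$. But $\cos(ak)\,UG_n=U(\cos(a\,\cdot)G_n)$ for $n=n_\a\ge5$, and $\cos(a\,\cdot)G_n$ has type $\sigma>1$. This contradicts the injectivity of $U$ on $\gH(\sigma)$.
\end{proof}

\subsection{The inverse spectral problem}
We first construct exit space extensions. The passage from a Marcinkiewicz--Zygmund inequality to positive quadrature weights by duality is a known device; see \cite{MNW}.

\begin{proposition}\label{pr3.7}
Let $\delta=1/20$ and $I_j=[j\delta,(j+1)\delta)$. Assume that $B\ge0$ and that
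\[
\operatorname{rank}E_B(\{t^2:t\in I_j\})\ge j^{d-1},\qquad j\ge1 .
\]
Then $B$ is unitarily equivalent to an exit space extension of $A_1$.
\end{proposition}
\begin{proof}
By the assumption there are pairwise disjoint sets $Y_{\a j}\subset\{k\in I_j\}$, $j\ge n_\a$, of finite positive measure. Replacing $m$ by an equivalent measure, we may assume that $m(Y_{\a j})=1$. Fix $\a$, and let $n=n_\a$, $Y_\a=\bigcup_jY_{\a j}$ and $d\mu=\delta k^n\,dm$ on $Y_\a$.

Let $p\in\cP_n$ be real and put $\|p\|=\int_0^\infty|q|\,dt$. By Bernstein's inequality, the oscillations of $q$ on the intervals $I_j$ have sum at most $2\|p\|$, and $|q^{(n)}|\le2^{n+1}\|p\|$ on $\bR$. Since $q$ vanishes to order $n$ at the origin,
\[
\int_0^{n\delta}|q|\,dt\le\frac{(2n\delta)^{n+1}}{(n+1)!}\|p\|\le(2e\delta)^2\|p\| .
\]
As $2\delta+(2e\delta)^2<1/4$, we obtain
\[
\Big|\int_0^\infty q\,dt-\int p(k)\,d\mu\Big|\le\tfrac14\|p\|,\qquad\int|p(k)|\,d\mu\ge\tfrac34\|p\| .
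\]
By the Hahn--Banach theorem there is a real function $f$ on $Y_\a$ with $|f|\le1/3$ such that $\int_0^\infty q\,dt=\int p(k)(1+f)\,d\mu$ for all such $p$. Put $u_\a=(\delta k^n(1+f))^{1/2}\,1_{Y_\a}$. Then $\|F(k)u_\a\|=\|F\|_n$ for $F\in\cH_n(1)$, and different $u_\a$ have disjoint supports. It remains to apply Lemma \ref{lem2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.4}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are obvious.

(ii)$\Rightarrow$(iv). Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ on a cube of side $2\pi/a$. Consider the functions
\[
f(x)=\chi(x)\sum c_\xi e^{i\xi\cdot x},\qquad\xi\in a\mathbb Z^d,\quad\big||\xi|-t\big|\le a\sqrt d .
\]
For large $t$ they form a subspace of $\dom A_\Omega$ of dimension at least $c\,t^{d-1}$. Parseval's equality on the period cube shows that $\|(A_\Omega-t^2)f\|\le Ct\|f\|$ on this subspace, with $C$ independent of $t$. Hence no such $f\ne0$ is annihilated by the spectral projection of the extension for the interval $[t^2-2Ct,t^2+2Ct]$. This gives \eqref{W}.

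(iv)$\Rightarrow$(iii). Write $B=B_+\oplus B_-$, where $B_+$ is the spectral part of $B$ in $[0,\infty)$. Let $R'>0$ be so small that
\[
\delta/R'\ge\max(h,t_0),\qquad c\,(\delta/R')^{d-1}\ge1 .
\]
By \eqref{W} the operator $R'^2B_+$ satisfies the assumption of Proposition \ref{pr3.7}. Hence $B_+$ is unitarily equivalent to an exit space extension of $A_{R'}$. By Theorem \ref{th1.3}, (i) with $B_*=B_-$, the operator $B$ is unitarily equivalent to a canonical extension of $A_R$ for every $R<R'/2$.
\end{proof}

\begin{remark}
Theorem \ref{th1.3} does not cover the limiting case $R'=2R$. If $\wt A$ is not bounded below, Theorem \ref{th1.4} still yields a canonical extension in a small ball, but we have not shown that the factor $2$ suffices. For domains other than balls, the exit space is removed here only up to similarity, by Theorem \ref{th1.2}.
\end{remark}

\end{document}
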